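\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary proof of the Andrews--Uncu Conjecture]{Asymmetric Rogers--Ramanujan type identities:\\ An elementary proof of the Andrews--Uncu Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the double series identity for $1/(q^2,q^3;q^6)_\infty$ that was conjectured by Andrews and Uncu and first proved by Chern. We insert a parameter so that the series satisfies a $q$-difference equation of order one. The only summations needed are Euler's two expansions of the $q$-exponential functions. The polynomial identity behind this equation also proves Chern's asymmetric single series identity and its $a$-generalization.

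\medskip
\noindent\textbf{Keywords}. Rogers--Ramanujan type identity, Andrews--Uncu Conjecture, $q$-difference equation, telescoping.

\medskip
\noindent\textbf{2020MSC}. 11P84, 33D15.
\end{abstract}

\maketitle

\section{Introduction}

The identities of L. J. Rogers \cite{Rog1894} and S. Ramanujan,
\begin{align*}
\sum_{n\ge 0}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge 0}\frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty},
\end{align*}
are the model for a large family of equalities between series and products. Here $0<|q|<1$, and for $n\in\{0,1,2,\ldots\}\cup\{\infty\}$ we write
\begin{align*}
(A;q)_n:=\prod_{k=0}^{n-1}(1-Aq^k),\qquad (A_1,\ldots,A_r;q)_n:=(A_1;q)_n\cdots(A_r;q)_n.
\end{align*}

In both products, each residue class appears together with its negative. Identities without this property are called \textit{asymmetric}. Examples were found by H. G\"ollnitz \cite{Gol1967} and, experimentally, by S. Kanade and M. C. Russell \cite{KR2015}. Another was conjectured by G. E. Andrews and A. K. Uncu \cite[Conjecture 1.2]{AU2023} in their study of sequences in overpartitions. S. Chern \cite{Che2023} settled their conjecture through the following three theorems. The first evaluates a single series.

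\begin{theorem}[Chern]\label{th:single}
\begin{align}\label{eq:single}
\sum_{n\ge 0}\frac{(-1)^nq^{3\binom n2+4n}(q;q^3)_n}{(q^9;q^9)_n}
=\frac{(q^4;q^6)_\infty(q^{12};q^{18})_\infty}{(q^5;q^6)_\infty(q^9;q^{18})_\infty}.
\end{align}
\end{theorem}

It results from the second on replacing $q$ by $q^3$ and then taking $a=q$.

\begin{theorem}[Chern]\label{th:a}
If $(a^2q;q^2)_\infty\ne0$, then
\begin{align}\label{eq:a}
\sum_{n\ge 0}\frac{(a;q)_n(a^{-1}q^2;q^2)_n}{(a^2q;q^2)_n(q^3;q^3)_n}(-a)^nq^{\binom{n+1}2}
=\frac{(aq;q^2)_\infty(a^3q^3;q^6)_\infty}{(a^2q;q^2)_\infty(q^3;q^6)_\infty},
\end{align}
where $(a^{-1}q^2;q^2)_n(-a)^n$ is read as the polynomial $\prod_{k=1}^n(q^{2k}-a)$.
\end{theorem}

The third is the conjecture itself, and is our main concern.

\begin{theorem}[The Andrews--Uncu Conjecture]\label{th:AU}
\begin{align}\label{eq:AU}
\sum_{m,n\ge 0}\frac{(-1)^nq^{2\binom m2+9\binom n2+3mn+2m+7n}}{(q;q)_m(q^3;q^3)_n}
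=\frac{1}{(q^2,q^3;q^6)_\infty}.
\end{align}
\end{theorem}

We know of two earlier proofs of \eqref{eq:AU}, by Chern and by L. Wang \cite{Wan2023}. Both use Jacobi's triple product to write the double series as a contour integral, in the manner of H. Rosengren \cite{Ros2023}. A residue formula from \cite[Section 4.10]{GR2004} then gives three copies of the series in \eqref{eq:single}, twisted by cube roots of unity. These have to be summed, and the three resulting products have to be added. For the summation, Chern proves \eqref{eq:a} by the $q$-Zeilberger algorithm and analytic continuation, while Wang deduces it from a cubic summation of M. Rahman. For the addition, Chern uses the $3$-dissections of two theta functions, while Wang uses an identity of Chan for Ramanujan's cubic continued fraction.

The proof in Section \ref{sec:AU} needs none of these steps, and it does not use Theorem \ref{th:single} or \ref{th:a}. We realize the double series as the value at $b=q$ of a power series $I(b)$ satisfying
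\begin{align*}
I(b)=(1-bq^3)I(bq^6).
\end{align*}
This determines $I(b)$ up to the factor $I(0)$, which we read off from the coefficient of $b^k$ as $k\to\infty$. All that we quote are Euler's identities \cite[(II.1), (II.2)]{GR2004}
\begin{align}\label{eq:Euler}
(x;q)_\infty=\sum_{n\ge0}\frac{(-1)^nq^{\binom n2}x^n}{(q;q)_n},\qquad
\frac1{(x;q)_\infty}=\sum_{n\ge0}\frac{x^n}{(q;q)_n}.
\end{align}
They hold as formal power series, and also analytically (with $|x|<1$ in the second). A case of the first is
\begin{align}\label{eq:Euler3}
\sum_{n\ge0}\frac{q^{3\binom{n+1}2}}{(q^3;q^3)_n}=(-q^3;q^3)_\infty=\frac{(q^6;q^6)_\infty}{(q^3;q^3)_\infty}=\frac1{(q^3;q^6)_\infty}.
\end{align}
The equation for $I(b)$ comes from a polynomial identity.

\begin{lemma}\label{le:poly}
We have
\begin{align}\label{eq:poly}
&(bz^2;q^2)_3-(1-bq^3)(bz^3;q^3)_2\notag\\
&\qquad=bz(q^2-z)(1-z)(1-bq^4z^2)+bq^2(q-z)(1-qz^2)(1-bz^3).
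\end{align}
\end{lemma}

\begin{proof}
With $s=1+q^2+q^4$, each side multiplies out to
\[
b\big(q^3-sz^2+(1+q^3)z^3\big)-b^2q^2z^3\big(q+q^4-sz+qz^3\big).\qedhere
\]
\end{proof}

The same lemma proves Theorem \ref{th:a}, and hence Theorem \ref{th:single}, as we show in Section \ref{sec:a}. A reader who wants only \eqref{eq:AU} may skip that section.

\section{The $a$-generalization}\label{sec:a}

Chern's proof of \eqref{eq:a} rests on a recurrence, found by computer, for the terminating cases $a=q^{2M}$. We obtain this recurrence for all $a$ by telescoping, in the style of H. S. Wilf and D. Zeilberger \cite{WZ1990}. Put $u_n(a):=0$ for $n<0$, and for $n\ge0$ put
\begin{align*}
u_n(a):=q^{\binom{n+1}2}\frac{(a;q)_n(a^2q^{2n+1};q^2)_\infty}{(q^3;q^3)_n}\prod_{k=1}^n(q^{2k}-a).
\end{align*}
Then $U(a):=\sum_{n\ge0}u_n(a)$ is $(a^2q;q^2)_\infty$ times the left-hand side of \eqref{eq:a}. On each disk $|a|\le r$ we have $u_n(a)=O\big((1+r)^n|q|^{\binom{n+1}2}\big)$ uniformly, so $U$ is continuous on $\mathbb{C}$.

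Suppose first that $a$ is neither $0$ nor an integer power of $q$. Write $b=a^3$ and $z=q^{-n}/a$, so that $bz^2=aq^{-2n}$ and $bz^3=q^{-3n}$. For $n\ge0$, the definition of $u_n$ gives
\begin{align}
u_{n-1}(a)&=-\frac{(1-qz^2)(1-bz^3)}{z(1-qz)(1-bz^2)}\,u_n(a),\label{eq:ratio1}\\
(1-aq)\,u_{n-2}(aq^2)&=\frac{(bz^3;q^3)_2}{(bz^2;q^2)_3}\,u_n(a).\label{eq:ratio2}
\end{align}
When the index on the left is negative, both sides vanish. Define
\begin{align*}
v_n:=\frac{bz(q^2-z)(1-z)}{(bz^2;q^2)_2}\,u_n(a).
\end{align*}
Replacing $n$ by $n-1$ replaces $z$ by $qz$, so \eqref{eq:ratio1} yields
\begin{align*}
v_{n-1}=-\frac{bq^2(q-z)(1-qz^2)(1-bz^3)}{(bz^2;q^2)_3}\,u_n(a).
\end{align*}
Multiplying \eqref{eq:poly} by $u_n(a)/(bz^2;q^2)_3$ and using \eqref{eq:ratio2}, we get
\begin{align*}
u_n(a)-(1-aq)(1-a^3q^3)\,u_{n-2}(aq^2)=v_n-v_{n-1}.
\end{align*}
Now sum over $n\ge0$. Since $v_{-1}=0$ and $v_n=O(q^nu_n(a))\to0$,
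\begin{align*}
U(a)=(1-aq)(1-a^3q^3)\,U(aq^2).
\end{align*}
By continuity this holds for all $a$, and iteration gives
\begin{align*}
U(a)=(aq;q^2)_\infty(a^3q^3;q^6)_\infty\,U(0).
\end{align*}
Finally, $U(0)$ is the series in \eqref{eq:Euler3}. This proves Theorems \ref{th:a} and \ref{th:single}.

\section{The Andrews--Uncu Conjecture}\label{sec:AU}

Both sides of \eqref{eq:AU} converge locally uniformly for $|q|<1$, so it is enough to prove that they agree as formal power series. In this section $q$, $b$ and $z$ are indeterminates, all series lie in $\mathbb{Z}[[q,b,z]]$, and limits are taken coefficientwise.

\subsection{A $q$-difference equation}

Define a $\mathbb{Z}[[q,b]]$-linear map $L$ by
\begin{align*}
L\Bigg(\sum_{N\ge0}c_Nz^N\Bigg):=\sum_{N\ge0}(-1)^Nq^{\binom{N+1}2}c_N\qquad\big(c_N\in\mathbb{Z}[[q,b]]\big).
\end{align*}
This is the usual operation of multiplying by a theta series and taking the constant term; see \cite{And1986,Ros2023}. From $\binom{M+N+1}2=\binom{M+1}2+\binom{N+1}2+MN$ we obtain, for every series $f$ and every $N\ge0$,
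\begin{align}\label{eq:shift}
L\big(z^Nf(z)\big)=(-1)^Nq^{\binom{N+1}2}L\big(f(q^Nz)\big).
\end{align}
Let
\begin{align}\label{eq:G}
G(b,z):=\frac{(qz;q)_\infty(bz^2;q^2)_\infty}{(qz^2;q^2)_\infty(bz^3;q^3)_\infty},\qquad I(b):=L\big(G(b,z)\big).
\end{align}

\begin{theorem}\label{th:difference}
We have
\begin{align}\label{eq:product}
I(b)=(bq^3;q^6)_\infty\,I(0).
\end{align}
\end{theorem}

\begin{proof}
Multiply \eqref{eq:poly} by
\begin{align*}
\frac{(qz;q)_\infty(bq^6z^2;q^2)_\infty}{(qz^2;q^2)_\infty(bz^3;q^3)_\infty}.
\end{align*}
Its four terms become, in order, the four terms of
\begin{align*}
G(b,z)-(1-bq^3)\,G(bq^6,z)=zf(z)+qf(qz),
\end{align*}
where
\begin{align*}
f(z):=b(q^2-z)\frac{(z;q)_\infty(bq^4z^2;q^2)_\infty}{(qz^2;q^2)_\infty(bz^3;q^3)_\infty}.
\end{align*}
By \eqref{eq:shift} with $N=1$, we have $L\big(zf(z)+qf(qz)\big)=0$. Hence $I(b)=(1-bq^3)I(bq^6)$, and so $I(b)=(bq^3;q^6)_r\,I(bq^{6r})$ for every $r\ge0$. Let $r\to\infty$.
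\end{proof}

\subsection{The initial value}

The factor $I(0)$ can be found from \eqref{eq:product} itself.

\begin{theorem}\label{th:initial}
We have
\begin{align}\label{eq:initial}
I(0)=\frac1{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
\end{theorem}

\begin{proof}
Put $h(z):=G(0,z)$. By \eqref{eq:Euler}, the coefficient of $b^k$ in $G(b,z)$ is
\begin{align*}
\sum_{j=0}^k\frac{(-1)^{k-j}q^{2\binom{k-j}2}}{(q^2;q^2)_{k-j}(q^3;q^3)_j}\,z^{2k+j}h(z).
\end{align*}
Apply $L$, using \eqref{eq:shift} and the relation
\begin{align*}
2\binom{k-j}2+\binom{2k+j+1}2=3k^2+3\binom{j+1}2.
\end{align*}
The result is the coefficient of $b^k$ in $I(b)$, which equals $(-1)^kq^{3k^2}I(0)/(q^6;q^6)_k$ by \eqref{eq:product} and \eqref{eq:Euler}. After cancelling $(-1)^kq^{3k^2}$, we have
\begin{align*}
\frac{I(0)}{(q^6;q^6)_k}=\sum_{j=0}^k\frac{q^{3\binom{j+1}2}}{(q^2;q^2)_{k-j}(q^3;q^3)_j}\,L\big(h(q^{2k+j}z)\big).
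\end{align*}
Since $h(0)=1$, we have $L\big(h(q^{2k+j}z)\big)\equiv1\pmod{q^{2k}}$. The $j$th term is divisible by $q^{3\binom{j+1}2}$ for every $k$, so we may let $k\to\infty$ term by term. By \eqref{eq:Euler3},
\begin{align*}
\frac{I(0)}{(q^6;q^6)_\infty}=\frac1{(q^2;q^2)_\infty}\sum_{j\ge0}\frac{q^{3\binom{j+1}2}}{(q^3;q^3)_j}=\frac1{(q^2;q^2)_\infty(q^3;q^6)_\infty}.
\end{align*}
This is \eqref{eq:initial}, because $(q^2;q^2)_\infty=(q^2,q^4,q^6;q^6)_\infty$.
\end{proof}

\subsection{Proof of the Andrews--Uncu Conjecture}

At $b=q$, the two products with base $q^2$ in \eqref{eq:G} cancel. By \eqref{eq:Euler},
\begin{align*}
I(q)=L\left(\frac{(qz;q)_\infty}{(qz^3;q^3)_\infty}\right)
=\sum_{m,n\ge0}\frac{(-1)^nq^{\binom{m+1}2+n+\binom{m+3n+1}2}}{(q;q)_m(q^3;q^3)_n}.
\end{align*}
The exponent equals $2\binom m2+9\binom n2+3mn+2m+7n$, so this is the left-hand side of \eqref{eq:AU}. On the other hand, Theorems \ref{th:difference} and \ref{th:initial} give
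\begin{align*}
I(q)=\frac{(q^4;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}=\frac1{(q^2,q^3;q^6)_\infty}.
\end{align*}
This proves Theorem \ref{th:AU}.\qed

\section{Conclusion}

The idea of inserting two factors with base $q^2$ that cancel at the point of interest is Chern's: it is how he passes from \eqref{eq:single} to \eqref{eq:a}. Our $G(b,z)$ was chosen so that $-G(b,qz)/(zG(b,z))$ is the term ratio \eqref{eq:ratio1} of his series. What we add is to make the insertion in the double series itself, before any residues are taken, and to recover the missing constant as in Theorem \ref{th:initial}. The three single series of the earlier proofs correspond to the three cube roots $a$ of $b$. Since we never separate them, no dissection is needed to recombine them.

The argument proves more than \eqref{eq:AU}. Expand $(bz^2;q^2)_\infty/(qz^2;q^2)_\infty$ by the $q$-binomial theorem $(Ax;q)_\infty/(x;q)_\infty=\sum_{\ell\ge0}(A;q)_\ell\,x^\ell/(q;q)_\ell$ \cite[(II.3)]{GR2004}. Then Theorems \ref{th:difference} and \ref{th:initial} read
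\begin{align}\label{eq:triple}
\sum_{\ell,m,n\ge0}\frac{(-b)^n(b/q;q^2)_\ell\,q^{\binom{m+2\ell+3n+1}2+\binom{m+1}2+\ell}}{(q;q)_m(q^2;q^2)_\ell(q^3;q^3)_n}
=\frac{(bq^3;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.
\end{align}
Both sides converge locally uniformly for $|q|<1$ and $b\in\mathbb{C}$, so \eqref{eq:triple} holds for every complex $b$. We have not seen this identity in the literature. Its case $b=0$ is
\begin{align*}
\sum_{\ell,m\ge0}\frac{q^{m^2+2m\ell+2\ell^2+m+2\ell}}{(q;q)_m(q^2;q^2)_\ell}=\frac1{(q^2,q^3,q^4;q^6)_\infty},
\end{align*}
an instance of D. M. Bressoud's identities for even moduli \cite{Bre1979}; see also \cite{UZ2021,Wan2023}. Thus this symmetric identity and the asymmetric identity \eqref{eq:AU} belong to one family. The case $b=q^{-1}$ gives a companion to \eqref{eq:AU} with the opposite residue classes:
\begin{align*}
\sum_{m,n\ge0}\frac{(-1)^nq^{2\binom m2+9\binom n2+3mn+2m+5n}\,(1-q^{2m+6n+2})}{(q;q)_m(q^3;q^3)_n}=\frac1{(q^3,q^4;q^6)_\infty}.
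\end{align*}

\begin{thebibliography}{99}

\bibitem{And1986}
G. E. Andrews, \textit{$q$-Series: Their development and application in analysis, number theory, combinatorics, physics, and computer algebra}, CBMS Reg. Conf. Ser. Math., vol. 66, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{AU2023}
G. E. Andrews and A. K. Uncu, Sequences in overpartitions, \textit{Ramanujan J.} \textbf{61} (2023), 715--729; arXiv:2111.15003.

\bibitem{Bre1979}
D. M. Bressoud, A generalization of the Rogers--Ramanujan identities for all moduli, \textit{J. Combin. Theory Ser. A} \textbf{27} (1979), 64--68.

\bibitem{Che2023}
S. Chern, Asymmetric Rogers--Ramanujan type identities. I. The Andrews--Uncu Conjecture, \textit{Proc. Amer. Math. Soc.} \textbf{151} (2023), 3269--3279; arXiv:2203.15168.

\bibitem{GR2004}
G. Gasper and M. Rahman, \textit{Basic hypergeometric series}, 2nd ed., Cambridge University Press, Cambridge, 2004.

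\bibitem{Gol1967}
H. G\"ollnitz, Partitionen mit Differenzenbedingungen, \textit{J. Reine Angew. Math.} \textbf{225} (1967), 154--190.

\bibitem{KR2015}
S. Kanade and M. C. Russell, \texttt{IdentityFinder} and some new identities of Rogers--Ramanujan type, \textit{Exp. Math.} \textbf{24} (2015), 419--423.

\bibitem{Rog1894}
L. J. Rogers, Second memoir on the expansion of certain infinite products, \textit{Proc. London Math. Soc.} \textbf{25} (1894), 318--343.

\bibitem{Ros2023}
H. Rosengren, Proofs of some partition identities conjectured by Kanade and Russell, \textit{Ramanujan J.} \textbf{61} (2023), 295--317.

\bibitem{UZ2021}
A. K. Uncu and W. Zudilin, Reflecting (on) the modulo 9 Kanade--Russell (conjectural) identities, arXiv:2106.02959.

\bibitem{Wan2023}
L. Wang, New proofs of some double sum Rogers--Ramanujan type identities, \textit{Ramanujan J.} \textbf{62} (2023), 251--272; arXiv:2203.15572.

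\bibitem{WZ1990}
H. S. Wilf and D. Zeilberger, Rational functions certify combinatorial identities, \textit{J. Amer. Math. Soc.} \textbf{3} (1990), 147--158.

\end{thebibliography}

\end{document}
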